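\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ok}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Sy}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\tp}{{}^t}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
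\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\mean}{mean}

\title[Arbitrary Hecke operators on Hilbert-Siegel forms]{The action of an arbitrary Hecke operator on the Fourier coefficients of a Hilbert-Siegel modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caulk and Walling determined how the Hecke operators of multiplier $\PP$ and $\PP^2$ act on the Fourier coefficients of a Hilbert-Siegel modular form. We determine the action of every double coset of multiplier $\PP^m$, for every $m$ and every prime $\PP$ not dividing the level. The degree, the vector weight, the level and the character are arbitrary, and at odd primes we also treat half-integral weight. The answer is a sum over totally isotropic chains of lattices. For a suitable $\Z$-basis of the Hecke ring, which contains the operators $\widetilde T_j(\PP^2)$, all multiplicities in this sum are non-negative integers. We then show that at odd primes the resulting geometric terms take a bounded number of values in each degree if and only if $m\le5$. For $m\ge6$ they count points on elliptic curves, and as $m$ and the degree grow they count points on all projective varieties.
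\end{abstract}

\maketitle

\section{Introduction}

The Hecke operators at a prime $p$ on Siegel modular forms of degree $n$ are spanned by the double cosets $T_\la(p^m)$ of the matrices
$$\diag(p^{m-\la_1},\dots,p^{m-\la_n},p^{\la_1},\dots,p^{\la_n}),\qquad m/2\ge\la_1\ge\dots\ge\la_n\ge0 .$$
The action of the full sum $\sum_\la T_\la(p^m)$ on Fourier coefficients is classical \cite{Ma,An}. Hafner and Walling \cite{HW} separated the double cosets with $m\le2$, and Caulk and Walling \cite[Theorem 5.2]{CW} did the same over a totally real field, for level one and parallel scalar weight. In their formula the coefficients are attached to lattices, and the multiplicity of a lattice is found by counting totally isotropic subspaces of a finite quadratic space. Later Walling \cite{Wa} treated half-integral weight over the rationals, and Fretwell and Walling \cite{FW} treated Hilbert-Siegel theta series, again with $m\le2$. These operators generate the Hecke ring, but to reach another double coset through them one must first write it as a polynomial in the generators. We know of no earlier geometric formula for a general double coset in general degree. In this paper we give one, over any totally real field.

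Let $\PP$ be a prime ideal of norm $q$ that does not divide the level; it may be dyadic. In place of a subspace we use a chain of lattices
$$\CC:\quad \La=\La_0\supseteq\La_1\supseteq\dots\supseteq\La_m=\Om,\qquad \PP\La_{i-1}\subseteq\La_i .$$
Let $\ell_i$ and $t_i$ be the lengths of $(\La\cap\PP^{i-m}\Om)/\La_i$ and $(\La_{i-1}\cap\PP^{-1}\La_{i+1})/\La_i$, and put $d_i=\sum_j\min(i,\la_j)$. We show that for $F$ with character $\chi$, the $\La^\J$th coefficient of $F|T_\la(\PP^m)$ is
$$\sum_{\CC}q^{E(\CC)}\chi(\PP)^{e(\Om)}\prod_{1\le i\le m/2}(-1)^{\ell_i-d_i}q^{\binom{\ell_i-d_i}2}\beta(t_i,\ell_i-d_i)\cdot c_F(\Om^{\J\PP^{-m}}).$$
Here $\CC$ runs over the totally isotropic chains with $t_i=0$ for $i>m/2$, $\beta$ is the Gaussian binomial coefficient, and $e(\Om)$ is the length of $\Om/\PP^m\La$. (Total isotropy is a system of linear congruences on the quadratic form, and $q^{E(\CC)}$ is the index of its solution module; see \S3.) We also construct a $\Z$-basis $\widetilde T_\la(\PP^m)$ of the Hecke ring for which the product above is replaced by the non-negative integer
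$$\prod_{1\le i\le m/2}q^{t_i(\ell_i-d_i)}\beta(\ell_i-t_i,d_i-t_i)$$
(see Theorem 5.1). The cases $m=1,2$ are the theorem of Caulk and Walling. Theorem 5.1 also includes the much simpler action of $T_\la(\PP^m)$ when $\PP$ divides the level, and Theorem 5.2 treats half-integral weight.

In \S2 we attach Fourier coefficients to lattices, normalized so that the weight does not appear in the formulas. In \S3 we prove an inversion formula for chains, and in \S4 we attach a chain to each coset and read off its double coset from the chain. In \S5 these facts turn an incomplete character sum into a combination of complete ones. When $\Om=\PP^{m/2}\La$, the incomplete sums are the pieces of the local Siegel series with given elementary divisors. That series was evaluated by Ikeda and Katsurada \cite{IK} and expressed by counting lattices by Cho and Yamauchi \cite{CY}.

For $m=2$ the geometric term has a closed form in the dimension, rank and Witt index of a quadratic space \cite[\S5]{CW}, and one would like such a formula for all $m$. In \S6 we show that none exists, and we find where the obstruction begins. For $m\le5$ and $\PP$ odd, the number of values of the geometric term is bounded in terms of $n$ alone (we do not list the values). For every $m\ge6$ this fails in degree 6, where the terms count points on elliptic curves. Moreover, the number of solutions of any system of homogeneous quadratic equations over $\F_q$ is the geometric term of a suitable Hecke operator. The finiteness lemma needed for $m\le5$ is proved in \S7.

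\section{Definitions, and Fourier coefficients attached to lattices}

Let $\K$ be a totally real field with ring of integers $\Ok$, different $\partial$, and ring of finite adeles $\A$. Let $G=GSp_{2n}$, and let $G^+$ be the subgroup of $G(\K)$ with totally positive multiplier. For $B$ symmetric put
$$u(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad \delta(A,\nu)=\begin{pmatrix}A&0\\0&\nu\,\tp A^{-1}\end{pmatrix}.$$
We write $D_g$ for the lower right block of $g$. For a quadratic form $Q(x)=\tp xZx$, with $Z$ not necessarily symmetric, put $\langle Q,B\rangle=\sum_{i,j}Z_{ij}B_{ij}$. This is a perfect pairing between quadratic forms and symmetric matrices, over any commutative ring. (Our $Q$ is half the even form of \cite{CW}.)

Let $\mathcal H$ be a product of Siegel upper half-spaces of degree $n$, one for each real place. Let $\rho$ be a rational representation of the corresponding product of copies of $GL_n(\mathbb C)$. Given $\gamma\in G^+$, we scale it at each real place by a positive number to make it symplectic, with lower blocks $C,D$, and we set $f|\gamma(\tau)=\rho(C\tau+D)^{-1}f(\gamma\tau)$.

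Let $\N$ be a non-zero integral ideal, and let $K_0(\N)$ consist of the elements of $G(\widehat\Ok)$ whose lower left block is divisible by $\N$. Let $\chi$ be a narrow ray class character modulo $\N$, viewed as a character of $\A^\times$. For $\kappa\in K_0(\N)$ put $\chi(\kappa)=\prod_{\PP|\N}\chi_\PP(\det D_\kappa)$.

\begin{definition}
A modular form of weight $\rho$, level $\N$ and character $\chi$ is a family $F=(f_g)_{g\in G(\A)}$ of holomorphic functions on $\mathcal H$, with values in the space of $\rho$, such that
$$f_{\gamma g\kappa}=\chi(\kappa)\,f_g|\gamma^{-1}\qquad(\gamma\in G^+,\ \kappa\in K_0(\N)),$$
and $f_g(\tau)=\sum_Qc(Q,g)\exp(2\pi i\Tr\langle Q,\tau\rangle)$ with $Q$ running over totally positive semi-definite forms on $\K^n$.

Let $Q$ be a quadratic form on $\K^n$, $\La$ a lattice of rank $n$ in $\K^n$, and $\J$ a fractional ideal. Take $g=\delta(A,\nu)$, where $A\widehat\Ok^n=\widehat\Ok\La$ and $\nu$ generates $\J^{-1}\partial$, and set
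$$c_F(\La^\J)=\chi(\det D_g)^{-1}c(Q,g).$$
We call $\La^\J$ integral if $\J Q(\La)\subseteq\Ok$.
\end{definition}

All the lattices in a given formula carry the same $Q$, so we omit it from the notation. When $\N=\Ok$ and $A$ is diagonal with entries generating $\I_1,\dots,\I_n$, the function $f_g$ is modular for the group $\Gamma(\I_1,\dots,\I_n;\J)$ of \cite{CW}. The functions $\chi(\det D_g)^{-1}f_g$ play the role of the components used there.

Let $\psi$ be the character of $\A$ with $\psi(x)=\exp(-2\pi i\Tr x)$ for $x\in\K$.

\begin{proposition}
For $B$ symmetric over $\A$ we have $c(Q,u(B)g)=\psi(\langle Q,B\rangle)c(Q,g)$. The coefficient $c_F(\La^\J)$ is well defined, and it vanishes unless $\La^\J$ is integral.
\end{proposition}

\begin{proof}
For $B$ over $\K$ we have $f_{u(B)g}(\tau)=f_g(\tau-B)$. This gives the first claim, since both sides are locally constant in $B$ and $\K$ is dense in $\A$. Another choice of $A,\nu$ replaces $g$ by $g\kappa$ with $\kappa\in K_0(\N)$ block diagonal, and this multiplies both $c(Q,g)$ and $\chi(\det D_g)$ by $\chi(\kappa)$. Finally,
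\begin{equation}\label{comm}
\delta(A,\nu)u(B)=u(\nu^{-1}AB\,\tp A)\delta(A,\nu).
\end{equation}
So if $c(Q,g)\ne0$, then $\psi(\nu^{-1}\langle Q\circ A,B\rangle)=1$ for all integral $B$. This says that $\J Q(\La)\subseteq\Ok$.
\end{proof}

From now on we fix a prime $\PP$ of norm $q$ and an integral $\La^\J$, with $g=\delta(A,\nu)$ as above. Let $\oo$ be the completion of $\Ok$ at $\PP$, $\pi$ a prime element, and $\eta$ a generator of $\partial\oo$. The character $\psi_0(x)=\psi(x/\eta)$ of $\K_\PP$ has conductor $\oo$. We use $A_\PP$ to identify the completion of $\La$ with $\oo^n$, and we replace $Q$ by $\eta\nu_\PP^{-1}Q\circ A_\PP$. Lattices between $\PP^m\La$ and $\La$ are identified with their completions. Thus $\La=\oo^n$ and $Q(\La)\subseteq\oo$, and $\Om^{\J\PP^{-m}}$ is integral exactly when $Q(\Om)\subseteq\pi^m\oo$.

We write $\len$ for length over $\oo$, and $\Om^\#$ for the lattice of linear forms that are integral on $\Om$. For a tuple $a$ we write $\pi^a=\diag(\pi^{a_1},\dots,\pi^{a_n})$. The number of $k$-dimensional subspaces of $\F_q^t$ is $\beta(t,k)$; it is 0 unless $0\le k\le t$. Put
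$$\varepsilon(k)=(-1)^kq^{k(k-1)/2},\qquad [z]_t=(z-1)(z-q)\cdots(z-q^{t-1}).$$
We use the two standard identities
\begin{equation}\label{qbin}
[z]_t=\sum_k\varepsilon(k)\beta(t,k)z^{t-k},\qquad z^t=\sum_k\beta(t,k)[z]_k .
\end{equation}

\section{Chains of lattices}

Fix $m\ge0$ and a lattice $\Om$ with $\pi^m\La\subseteq\Om\subseteq\La$. Put $e(\Om)=\len(\Om/\pi^m\La)$ and $M_i=\La\cap\pi^{i-m}\Om$. By an adapted basis we mean a basis $e_1,\dots,e_n$ of $\La$ with $\Om=\bigoplus\pi^{a_j}\oo e_j$. We then write $x_1,\dots,x_n$ for the coordinate functions, and $b_j=m-a_j$.

\begin{definition}
A chain from $\La$ to $\Om$ is a sequence of lattices $\CC=(\La_0,\dots,\La_m)$ with $\La_0=\La$, $\La_m=\Om$ and $\pi\La_{i-1}\subseteq\La_i\subseteq\La_{i-1}$. Chains are ordered by termwise inclusion, and $(M_i)$ is the largest. For $0<i<m$ set
$$\ell_i(\CC)=\len(M_i/\La_i),\qquad t_i(\CC)=\dim_{\F_q}(\La_{i-1}\cap\pi^{-1}\La_{i+1})/\La_i ,$$
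so that $t_i\le\ell_i$. Let $\QQ(\CC)$ be the module of quadratic forms $Z(x,x)$, where $Z$ is a bilinear form, not necessarily symmetric, with
$$Z(M_i,\La_i)\subseteq\pi^i\oo\qquad(0\le i\le m).$$
We say $\CC$ is totally isotropic if $Q\in\QQ(\CC)$. We let $q^{E(\CC)}$ be the index of $\QQ(\CC)$ in the module $\QQ_\Om$ of all quadratic forms that map $\Om$ into $\pi^m\oo$.
\end{definition}

The next proposition gives $n^2$ generators for $\QQ(\CC)$. So testing isotropy and finding $E(\CC)$ are matters of linear algebra.

\begin{proposition}
In an adapted basis, $\QQ(\CC)$ consists of the forms $x_1y_1+\dots+x_ny_n$ with $y_j\in\pi^{b_j}\La_{b_j}^\#$.
\end{proposition}

\begin{proof}
We have $M_i=\bigoplus\pi^{\max(0,i-b_j)}\oo e_j$. So the conditions on $Z$ say that $y_j=Z(e_j,\cdot)$ is integral on $\pi^{-\min(i,b_j)}\La_i$ for all $i$. These lattices increase with $i$ up to $i=b_j$, and then decrease.
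\end{proof}

Total isotropy implies $Q(\La_i)\subseteq\pi^i\oo$ for all $i$. The converse is false: take $n=1$, $Q=x^2$ and $\CC=(\oo,\pi\oo,\pi\oo,\pi^2\oo,\pi^2\oo)$.

The following is M\"obius inversion on the set of chains. The proof is modeled on the classical computation of the M\"obius function for subgroups of a finite $p$-group.

\begin{proposition}
For every chain $\DD$ from $\La$ to $\Om$, and indeterminates $z_i$,
$$\prod_{0<i<m}z_i^{\ell_i(\DD)}=\sum_{\CC\supseteq\DD}\ \prod_{0<i<m}z_i^{\ell_i(\CC)-t_i(\CC)}[z_i]_{t_i(\CC)} .$$
\end{proposition}

\begin{proof}
Write $\DD=(\Delta_i)$. Consider pairs of sequences $\CC=(\La_i)$, $\CC'=(\La'_i)$, both beginning with $\La$ and ending with $\Om$, such that
\begin{equation}\label{inter}
\pi\La'_{i-1}\subseteq\La_i\subseteq\La_i'\subseteq\La_{i-1}\qquad(1\le i\le m).
\end{equation}
Both members of such a pair are chains. For a given chain $\CC$, the $\La'_i$ with $0<i<m$ vary independently between $\La_i$ and $\La_{i-1}\cap\pi^{-1}\La_{i+1}$. So by \eqref{qbin} the right side of the proposition equals
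$$\sum_{\CC\supseteq\DD}\ \sum_{\CC'}\ \prod_{0<i<m}\varepsilon(\dim\La'_i/\La_i)\,z_i^{\ell_i(\CC')},$$
the sum being subject to \eqref{inter}.

Now fix a chain $\CC'\supseteq\DD$. The $\La_i$ vary independently between $\Delta_i+\pi\La'_{i-1}+\La'_{i+1}$ and $\La'_i$, and the quotient of these two lattices is an $\F_q$-space. Since $[1]_t=0$ for $t>0$, the sum on $\CC$ of the factors $\prod_i\varepsilon(\dim\La_i'/\La_i)$ is 0 unless
\begin{equation}\label{nak}
\La'_i=\Delta_i+\pi\La'_{i-1}+\La'_{i+1}\qquad(0<i<m),
\end{equation}
and in that case it is 1.

Certainly $\CC'=\DD$ satisfies \eqref{nak}. Conversely, assume \eqref{nak}. We claim that $\La'_i=\Delta_i+\La'_{i+1}$ for $0\le i<m$. This is clear for $i=0$. If it holds for $i-1$, then $\pi\La'_{i-1}\subseteq\Delta_i+\pi\La'_i$, and \eqref{nak} with Nakayama's lemma gives it for $i$. Descending from $\La'_m=\Delta_m$, we get $\CC'=\DD$.
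\end{proof}

\section{Hecke operators}

We now define the operators and express their action by character sums. Then we describe the range of each sum in terms of chains. Put $s=\lfloor m/2\rfloor$, and let $K$ be the component of $K_0(\N)$ at $\PP$. Throughout, $\la$ is a tuple of integers with $s\ge\la_1\ge\dots\ge\la_n\ge0$, and
$$|\la|=\sum_j\la_j,\qquad d_i(\la)=\sum_j\min(i,\la_j).$$
The numbers $d_1,\dots,d_s$ determine $\la$, because $d_i-d_{i-1}$ is the number of $j$ with $\la_j\ge i$.

\begin{definition}
Let $\delta_\la=\diag(\pi^{m-\la},\pi^\la)\in G(\K_\PP)$. We define $F|T_\la(\PP^m)$ to be the modular form with components
$$\sum_\kappa\chi(\kappa)^{-1}f_{g\kappa\delta_\la},\qquad \kappa\in K/(K\cap\delta_\la K\delta_\la^{-1}).$$
\end{definition}

The summands are well defined, since conjugation by $\delta_\la$ preserves $\det D_\kappa$. For the rest of this section assume $\PP\nmid\N$. Then the sum is $\sum_hf_{gh}$ over the cosets $hK\subseteq K\delta_\la K$. By the symplectic elementary divisor theorem, each integral $h$ with multiplier $\pi^m$ lies in exactly one $K\delta_\la K$. So these double cosets form a $\Z$-basis of the integral Hecke ring at $\PP$.

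For $\pi^m\La\subseteq\Om\subseteq\La$, define modules of symmetric matrices over $\K_\PP$ by
$$\Sy_\Om=\{B:\ \pi^mB\Om^\#\subseteq\La\},\qquad \Sy^0_\Om=\{B:\ \pi^mB\Om^\#\subseteq\Om\}.$$
Note that $\Sy_\Om^0$ is dual to $\QQ_\Om$. For $\Om=A'\oo^n$ and $B\in\Sy_\Om$, put $h(\Om,B)=u(B)\delta(A',\pi^m)$, and define $\la(B)$ by $h(\Om,B)\in K\delta_{\la(B)}K$.

\begin{proposition}
The $\La^\J$th coefficient of $F|T_\la(\PP^m)$ is
\begin{equation}\label{action}
\sum_\Om\chi(\PP)^{e(\Om)}\alpha_\la(\Om,\La)\,c_F(\Om^{\J\PP^{-m}}),
\end{equation}
where $\Om$ runs over the lattices with $\pi^m\La\subseteq\Om\subseteq\La$ and $Q(\Om)\subseteq\pi^m\oo$, and
\begin{equation}\label{alpha}
\alpha_\la(\Om,\La)=\sum_{B\in\Sy_\Om/\Sy_\Om^0,\ \la(B)=\la}\psi_0(\langle Q,B\rangle).
\end{equation}
\end{proposition}

\begin{proof}
By the Iwasawa decomposition, every coset $hK$ with multiplier $\pi^m$ contains a matrix $u(B)\delta(A',\pi^m)$. This matrix is integral exactly when $\Om=A'\oo^n$ lies between $\pi^m\La$ and $\La$ and $B\in\Sy_\Om$. By \eqref{comm}, two such matrices lie in the same coset exactly when they have the same $\Om$ and the same $B$ modulo $\Sy_\Om^0$. Also $\det(\pi^m\,\tp A'^{-1})$ has valuation $e(\Om)$. So \eqref{comm} and Proposition 2.1 give
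$$\chi(\det D_g)^{-1}c(Q,g\,h(\Om,B))=\psi_0(\langle Q,B\rangle)\chi(\PP)^{e(\Om)}c_F(\Om^{\J\PP^{-m}}),$$
where the pairing on the right uses the local normalization of $Q$. This vanishes unless $Q(\Om)\subseteq\pi^m\oo$.
\end{proof}

We call $\alpha_\la(\Om,\La)$ the geometric term. Let $L=\oo^{2n}$, and embed $\La$ in $L$ by the first $n$ coordinates. For $h=h(\Om,B)$ set
$$\DD(B)=(\Delta_0,\dots,\Delta_m),\qquad\Delta_i=\La\cap(hL+\pi^iL).$$
Since $\pi^mL\subseteq hL$ and $\La\cap hL=\Om$, this is a chain from $\La$ to $\Om$.

\begin{proposition}
\textup{(a)} For $B\in\Sy_\Om$ and $1\le i\le s$ we have $\ell_i(\DD(B))=d_i(\la(B))$.

\textup{(b)} For every chain $\CC$, the set $\Sy(\CC)=\{B\in\Sy_\Om:\DD(B)\subseteq\CC\}$ is the lattice dual to $\QQ(\CC)$.
\end{proposition}

\begin{proof}
A change of basis of $\La$ amounts to conjugation by an element of $K$. So we may work in an adapted basis, where
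\begin{equation}\label{hmat}
h=\begin{pmatrix}\pi^a&Y\\0&\pi^b\end{pmatrix},\qquad Y=B\pi^b .
\end{equation}

(a) The module $L/(hL+\pi^iL)$ has length $ni+d_i(\la(B))$, because $i\le m/2$. Its quotient by the submodule $\La/\Delta_i$ has length $\sum_j\min(i,b_j)$. Since $\len(\La/M_i)=ni-\sum_j\min(i,b_j)$, we get $\len(M_i/\Delta_i)=d_i(\la(B))$.

(b) Let $Y_j$ be the $j$th column of $Y$. From \eqref{hmat},
$$\Delta_i=\Om+\pi^i\La+\sum_j\pi^{\max(0,i-b_j)}\oo Y_j .$$
In any chain, $\La_i$ contains $\Om+\pi^i\La$ and $\pi^{\max(0,i-b_j)}\La_{b_j}$. Hence $B\in\Sy(\CC)$ if and only if $Y_j\in\La_{b_j}$ for all $j$. (This last condition already implies $B\in\Sy_\Om$.) For a linear form $y$ we have $\langle\pi^{b_j}x_jy,B\rangle=y(Y_j)$, so Proposition 3.1 finishes the proof.
\end{proof}

\section{Evaluating the action of an arbitrary double coset}

The formula for $T_\la(\PP^m)$ will contain signs. The following change of basis removes them. It extends the device used in \cite{HW,CW} to complete character sums.

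\begin{definition}
For $\PP\nmid\N$ set
$$\widetilde T_\la(\PP^m)=\sum_\mu\ \prod_{i=1}^s\beta\big(d_i(\mu),d_i(\la)\big)\ T_\mu(\PP^m).$$
\end{definition}

Only those $\mu$ with $d_i(\mu)\ge d_i(\la)$ for all $i$ occur, and $\mu=\la$ has coefficient 1. So the $\widetilde T_\la(\PP^m)$ again form a $\Z$-basis of the integral Hecke ring. Here is our main result.

\begin{theorem}
Let $F$ have weight $\rho$, level $\N$ and character $\chi$, and let $\La^\J$ be integral. Let $m$ and $\la$ be arbitrary, and write $d_i=d_i(\la)$. In \textup{(1)} and \textup{(2)}, $\PP\nmid\N$, and $\CC$ runs over the totally isotropic chains from $\La$ to $\Om$ with $t_i=0$ for $s<i<m$.

\textup{(1)} The $\La^\J$th coefficient of $F|T_\la(\PP^m)$ is \eqref{action}, with
$$\alpha_\la(\Om,\La)=\sum_\CC q^{E(\CC)}\prod_{i=1}^s\varepsilon(\ell_i-d_i)\,\beta(t_i,\ell_i-d_i).$$

\textup{(2)} The $\La^\J$th coefficient of $F|\widetilde T_\la(\PP^m)$ is \eqref{action}, with $\alpha_\la$ replaced by
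$$\widetilde\alpha_\la(\Om,\La)=\sum_\CC q^{E(\CC)}\prod_{i=1}^sq^{t_i(\ell_i-d_i)}\beta(\ell_i-t_i,d_i-t_i).$$
A summand is a positive integer if $t_i\le d_i\le\ell_i$ for $1\le i\le s$, and is $0$ otherwise.

\textup{(3)} If $\PP|\N$, the $\La^\J$th coefficient of $F|T_\la(\PP^m)$ is
$$\chi_\PP(\pi)^{|\la|}q^{(n+1)(mn/2-|\la|)}\sum_\Om c_F(\Om^{\J\PP^{-m}}),$$
where $\Om$ runs over the sublattices of $\La$ with invariant factors $\PP^{m-\la_1},\dots,\PP^{m-\la_n}$.
\end{theorem}

\begin{proof}
Suppose $\PP\nmid\N$, and fix $\Om$ as in Proposition 4.1. Set $z_i=1$ for $s<i<m$. By Propositions 4.2(a) and 3.2,
\begin{align*}
\sum_\mu\alpha_\mu(\Om,\La)\prod_{i=1}^sz_i^{d_i(\mu)}
&=\sum_{B\in\Sy_\Om/\Sy^0_\Om}\psi_0(\langle Q,B\rangle)\prod_{0<i<m}z_i^{\ell_i(\DD(B))}\\
&=\sum_{\text{all }\CC}\ \prod_{0<i<m}z_i^{\ell_i-t_i}[z_i]_{t_i}\sum_{B\in\Sy(\CC)/\Sy^0_\Om}\psi_0(\langle Q,B\rangle).
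\end{align*}
By Proposition 4.2(b), the last sum is a complete character sum on a group of order $[\QQ_\Om:\QQ(\CC)]=q^{E(\CC)}$, and the character is trivial exactly when $Q\in\QQ(\CC)$. Also $[1]_t=0$ for $t>0$. So with $\CC$ as in the theorem,
\begin{equation}\label{master}
\sum_\mu\alpha_\mu(\Om,\La)\prod_{i=1}^sz_i^{d_i(\mu)}=\sum_\CC q^{E(\CC)}\prod_{i=1}^sz_i^{\ell_i-t_i}[z_i]_{t_i}.
\end{equation}
Comparing coefficients of $\prod z_i^{d_i}$ gives (1).

For (2) we expand \eqref{master} in the basis of products $\prod[z_i]_{k_i}$. By \eqref{qbin}, the coefficient of $\prod[z_i]_{d_i}$ on the left is $\sum_\mu\alpha_\mu\prod\beta(d_i(\mu),d_i)$, which is the geometric term of $\widetilde T_\la(\PP^m)$. On the right we apply the second identity of \eqref{qbin} to $(q^{-t}z)^{\ell-t}$. Since $[z]_t[q^{-t}z]_k=q^{-tk}[z]_{t+k}$, this gives
$$z^{\ell-t}[z]_t=\sum_dq^{t(\ell-d)}\beta(\ell-t,d-t)[z]_d ,$$
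and (2) follows.

Now suppose $\PP|\N$. Every element of $K$ is a product $u(B)\delta(A',\nu')\kappa^-$ of elements of $K$, with $\kappa^-$ block lower unipotent. Since $m-\la_i-\la_j\ge0$, both $\kappa^-$ and $\delta(I,\nu')$ lie in $\delta_\la K\delta_\la^{-1}$. So we may take $\kappa=u(B)\delta(A',1)$ in the definition of $T_\la(\PP^m)$. As in Proposition 4.1, the cosets then correspond to the lattices $\Om=A'\pi^{m-\la}\oo^n$ together with the integral $B$ modulo $\Sy_\Om^0$. For each $\Om$ there are $\prod_{i\le j}q^{m-\la_i-\la_j}$ such $B$, and each has $\psi_0(\langle Q,B\rangle)=1$. The character contributes $\chi(\kappa)^{-1}\chi_\PP(\det D_{\kappa\delta_\la})=\chi_\PP(\pi)^{|\la|}$. This proves (3).
\end{proof}

\begin{remark}
We recover \cite[Theorem 5.2]{CW} as follows. For $m=1$ there is one chain for each $\Om$ in \eqref{action}. It is totally isotropic, and $E=r(r+1)/2$ with $r=\len(\La/\Om)$.

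For $m=2$, let $\la$ have $n-j$ entries equal to 1. Then $\widetilde T_\la$ is the combination of double cosets with coefficients $\beta(n-\ell,j-\ell)$ that defines $\widetilde T_j$. Here $t_1=\ell_1$, so only the chains with $\ell_1=n-j$ contribute. We can split $\La$ into summands of ranks $r_0,n-j,r_1,r_2$ on which $(\La_1,\Om)$ is obtained by scaling by $(\pi,\pi^2)$, $(\pi,\pi)$, $(1,\pi)$, $(1,1)$. By Proposition 3.1, given $Q(\Om)\subseteq\pi^2\oo$, the chain is totally isotropic exactly when $Q$ vanishes modulo $\pi$ on the third summand. Also
$$E=r_0(r_0+m_1+1)+r_1(r_1+1)/2,\qquad m_1=r_1+n-j .$$
The lattice called $\Om$ in \cite{CW} is here $\PP^{-1}\Om$.

The remaining factors in \cite{CW} come from normalization. In weight $k$ their normalization of the coefficients multiplies the term for $\Om$ by $q^{k(e(\Om)-mn/2)}$, and their operators are $q^{n(k-n-1)/2}T_0(\PP)$ and $q^{j(k-n-1)}\chi(\PP)^{j-n}\widetilde T_\la(\PP^2)$.
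\end{remark}

We turn to half-integral weight, with $\PP$ odd and $m=2s$. Let $\widetilde G$ be the metaplectic extension of $Sp_{2n}(\K_\PP)$ by the unit circle, realized as in \cite{We} by unitary operators on $L^2(\K_\PP^n)$. The block upper triangular subgroup lifts to $\widetilde G$ by
$$\big(u(B)\delta(A,1)\phi\big)(y)=\psi_0(\tp yBy)\,|\det A|^{1/2}\phi(\tp Ay),$$
and $Sp_{2n}(\oo)$ lifts to a group $\widetilde K$ that fixes the characteristic function $\phi_0$ of $\oo^n$.

A form of half-integral weight and level prime to $\PP$ is a genuine function on the adelic metaplectic group (see \cite{Sh}). Its $Q$th coefficient, as a function of the component at $\PP$, is a function $W$ on $\widetilde G$ with
$$W(\zeta u(B)h\kappa)=\zeta\psi_0(\langle Q,B\rangle)W(h)\qquad(|\zeta|=1,\ \kappa\in\widetilde K).$$
For any such $W$, the coefficient attached to a lattice $A\oo^n$ is $W(A\oo^n)=W(\delta(A,1))$. We let $W|T_\la$ be the sum of the right translates of $W$ by representatives of $\widetilde K\delta(\pi^{s-\la},1)\widetilde K/\widetilde K$. We write $\alpha_\la(\Om,\La;Q)$ for the sum in Theorem 5.1(1) when the form needs to be named.

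\begin{theorem}
With $\Om$ as in Proposition 4.1, and $\pi^{a_j}$ its invariant factors in $\La$,
$$(W|T_\la)(\La)=\sum_\Om q^{(ns-|\la|-\sum_j|a_j-s|)/2}\Big(\mean_y\alpha_\la(\Om,\La;Q-y^2)\Big)W(\pi^{-s}\Om),$$
where the mean is over the linear forms $y\in(\La+\pi^{-s}\Om)^\#$, taken modulo $\pi^m\La^\#$.
\end{theorem}

\begin{proof}
Give $\oo^n$ volume 1. The inner product $(h\phi_0,\phi_0)$ is constant on the double coset, with value $q^{-(ns-|\la|)/2}$. So each matrix in the underlying double coset has exactly one lift in it. By the proof of Proposition 4.1, the cosets are therefore represented by elements $\zeta h_0$ with $|\zeta|=1$, where $h_0=u(B)\delta(\pi^{-s}A',1)$, $\Om=A'\oo^n$, $B\in\Sy_\Om/\Sy^0_\Om$ and $\la(B)=\la$. From the definition of the lift,
$$(h_0\phi_0,\phi_0)=q^{-\sum_j|a_j-s|/2}\mean_y\psi_0(\langle y^2,B\rangle).$$
Since $\zeta(h_0\phi_0,\phi_0)=q^{-(ns-|\la|)/2}$, we have $\zeta=q^{(ns-|\la|)/2}\,\overline{(h_0\phi_0,\phi_0)}$. Now $W(\zeta h_0)=\zeta\psi_0(\langle Q,B\rangle)W(\pi^{-s}\Om)$, which vanishes unless $Q(\Om)\subseteq\pi^m\oo$, as in Proposition 2.1. Summing on $B$ and using \eqref{alpha} gives the result.
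\end{proof}

\section{The values of the geometric term}

Suppose that in each degree $\alpha_\la(\Om,\La)$ were determined by $q$ and by invariants ranging over a fixed finite set, as it is for $m\le2$. Then the number of its values at $\PP$ would be bounded independently of $\PP$. We now decide for which $m$ this bound holds.

By \eqref{alpha}, $\alpha_\la$ depends only on $Q$ modulo $\pi^m$. So each local example below comes from a totally positive definite form on $\Ok^n$: approximate the coefficients, and add $c\sum x_j^2$ with $c\in\Z\cap\PP^m$ large. We first describe a family of pairs $\La,\Om$ for which the character sums have another interpretation.

Fix $r\ge1$ and put $R=\oo/\pi^r\oo$. Split the coordinates into consecutive blocks of sizes $n_i$; in this section the subscripts $i,j$ refer to blocks. Take
$$\Om=\bigoplus_i\pi^{a_i}\oo^{n_i},\qquad r\le a_i\le m-r,\qquad a_{i+1}-a_i\ge r .$$
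For a block upper triangular matrix $C=(C_{ij})$ over $\oo$, take
$$Q(x)=\sum_{i\le j}\pi^{m-a_j-r}\ \tp x_iC_{ij}x_j .$$
Then $Q(\La)\subseteq\oo$ and $Q(\Om)\subseteq\pi^m\oo$. Let $Z$ be chosen uniformly among the matrices over $R$ for which $Z-C$ is block lower triangular with alternating diagonal blocks. For $0\le v\le r$ put
$$N_v=\mean_Z\ \#\{y\in\pi^vR^n:\ Zy=0\}.$$

\begin{proposition}
We have $N_v=\sum_\la c_{v,\la}(q)\alpha_\la(\Om,\La)$, where the $c_{v,\la}$ are Laurent polynomials over $\Z$ that do not depend on $C$ or $\PP$.
\end{proposition}

\begin{proof}
In \eqref{hmat}, $B\in\Sy_\Om$ means that $Y$ is integral and $Y_{ji}=\pi^{a_j-a_i}\,\tp Y_{ij}$. So reduction of $Y$ modulo $\pi^r$ maps $\Sy_\Om/\Sy^0_\Om$ onto the group $\mathcal U$ of block upper triangular matrices over $R$ with symmetric diagonal blocks. The kernel has order $q^c$, with $c$ independent of $\PP$. Also $\langle Q,B\rangle=\pi^{-r}\tr(\tp CY)$. The diagonal blocks of $h$ vanish modulo $\pi^r$, and $r\le m/2$. Hence over $R$ the matrix $Y$ has the same elementary divisors as $\pi^{\la(B)}$.

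Let $\varphi(Y)$ be the number of pairs $(x,y)\in R^n\times\pi^vR^n$ with $x\,\tp y=Y$. It depends only on the elementary divisors of $Y$, and it is a polynomial in $q$ over $\Z$. Indeed, if $Y=0$ it counts the pairs with $\ord x+\ord y\ge r$. If $Y$ has just one non-zero elementary divisor $\pi^e$, then sorting by $\ord y$ gives $\max(0,e-v+1)(q-1)q^{r-1+e(n-1)}$. Otherwise it is 0.

Since $Z-C$ runs over the annihilator of $\mathcal U$ under $(Z,Y)\mapsto\tr(\tp ZY)$,
\begin{align*}
\sum_\la\varphi(\pi^\la)\alpha_\la(\Om,\La)&=q^c\sum_{x\,\tp y\in\mathcal U}\psi_0(\pi^{-r}\,\tp xCy)\\
&=q^c\sum_{x,y}\mean_Z\psi_0(\pi^{-r}\,\tp xZy)=q^{c+rn}N_v .\qedhere
\end{align*}
\end{proof}

To compute $N_v$ we need the probability that $Zy=0$ for a given $y=(y_i)$. Let $w_i=\min_{j\le i}\ord y_j$, where $\ord0=r$ and an empty minimum is $r$. The blocks of $Zy$ are independent, and the $i$th is uniformly distributed on $\sum_{j\ge i}C_{ij}y_j+H_i$, where
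\begin{equation}\label{H}
H_i=\begin{cases}\pi^{w_i}R^{n_i}&\text{if }w_i=w_{i-1},\\
\{\pi^{w_i}\xi:\ \tp\hat y_i\xi\equiv0\bmod\pi^{w_{i-1}-w_i}\}&\text{if }w_i<w_{i-1}\text{ and }y_i=\pi^{w_i}\hat y_i .\end{cases}
\end{equation}
To see this, note that the blocks below the diagonal contribute $\pi^{w_{i-1}}R^{n_i}$. The alternating matrices carry a primitive vector $\hat y_i$ to all vectors orthogonal to it, as one checks by taking $\hat y_i$ to be a basis vector.

\begin{theorem}
\textup{(1)} Let $m\le5$. For each odd $\PP$, the number of values of $\alpha_\la(\Om,\La)$, as $\la$, $\Om$ and $Q$ vary, is at most a constant depending only on $n$.

\textup{(2)} Let $m\ge6$, $n=6$ and $\PP$ be odd. There are a lattice $\Om$ and rational numbers $c,c_\la$ with the following property. For every elliptic curve $\mathcal E$ over $\F_q$ with a rational point of order $2$, there is a form $Q$ with
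$$\#\mathcal E(\F_q)=c+\sum_\la c_\la\alpha_\la(\Om,\La).$$
In particular, the number of values of the geometric term is unbounded as $\PP$ varies.

\textup{(3)} Let $l\ge2$ and $k\ge1$, and put $n=(2l-1)k$, $m=l(l+2)$. There are Laurent polynomials $c_\la$ over $\Z$ with the following property. For every $\PP$ and all quadratic forms $\Phi_1,\dots,\Phi_l$ on $\F_q^k$, there are $\Om$ and $Q$ with
$$\#\{y\in\F_q^k:\ \Phi_1(y)=\dots=\Phi_l(y)=0\}=\sum_\la c_\la(q)\alpha_\la(\Om,\La).$$
\end{theorem}

After a Veronese embedding every projective variety is an intersection of quadrics, so (3) applies to a cone over any projective variety.

\begin{proof}
(1) By Theorem 5.1(1), $\alpha_\la$ depends only on the isomorphism class of $(\La,\Om,Q)$. By \eqref{alpha}, it is unchanged when we add to $Q$ a form $Z(x,x)$ with $Z(\La,\Om)\subseteq\pi^m\oo$, since such a form pairs integrally with $\Sy_\Om$. There are boundedly many choices for $\la$ and for the invariant factors of $\Om$. So (1) follows from Lemma 7.1.

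(2) Write the curve as $Y^2=U(U^2+aU+b)$, with $b\ne0$. Take $r=2$ and two blocks of size 3, with exponents 2 and 4. Denote the two blocks of a vector by $\xi=(\xi_0,\xi_1,\xi_2)$ and $\xi'$. Let $C_{11}=C_{22}$ be a matrix of $\Phi(\xi)=\xi_0\xi_2-\xi_1^2$, and let $C_{12}=\pi P$, where
$$\tp\xi P\xi'\equiv\xi_2\xi'_1-\xi_0(\xi'_2+a\xi'_1+b\xi'_0)\pmod\pi .$$
Since $b\neq0$, over $\F_q$ we have $P\xi'\ne0$ whenever $\xi'\ne0$ and $\Phi(\xi')=0$.

We use \eqref{H} to find how $N_0$ depends on $P$. The vectors with $\xi'$ imprimitive contribute an amount independent of $P$. So let $\xi'$ be primitive. There are three cases.

If $\xi=0$, we need $P\xi'\equiv0$ and $\Phi(\xi')\equiv0\pmod\pi$, which is impossible.

If $\xi$ is primitive, the probability is $q^{-10}$ when $\Phi(\xi)+\pi\,\tp\xi P\xi'=0$ in $R$, and 0 otherwise. The conic is smooth, so for each $\xi'$ there are $(q^2-1)q^2$ such $\xi$, whatever $P$ is.

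If $\xi=\pi\hat\xi$ with $\hat\xi$ primitive, the probability is $q^{-7}$ when
\begin{equation}\label{ponc}
\Phi(\hat\xi)+\tp\hat\xi P\xi'\equiv\Phi(\xi')\equiv0\pmod\pi ,
\end{equation}
and 0 otherwise.

Each $\xi'$ modulo $\pi$ has $q^3$ lifts. So up to a term independent of $P$, $N_0$ is $q^{-4}X$, where $X$ is the number of pairs of non-zero vectors over $\F_q$ satisfying \eqref{ponc}. Consider a pair of lines $([\hat\xi],[\xi'])$ with $\Phi(\xi')=0$. It contains $(q-1)^2$ solutions if $\Phi(\hat\xi)$ and $\tp\hat\xi P\xi'$ both vanish, $q-1$ if neither does, and none otherwise. Hence
$$X=(q-1)\big((q+1)(q^2+q+1)-2(q+1)^2+qX'\big),$$
where $X'$ is the number of pairs of points on the conic with $\tp\hat\xi P\xi'=0$.

Parametrize these points as $\hat\xi=(1,V,V^2)$ and $\xi'=(1,U,U^2)$. Then $X'$ counts the points of $UV^2=U^2+aU+b$ in $\mathbb P^1\times\mathbb P^1$. There is one point over each of $U=0,\infty$. The substitution $Y=UV$ matches the others with the affine points of $\mathcal E$ having $U\ne0$. So $X'=\#\mathcal E(\F_q)$, and Proposition 6.1 gives the formula.

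When $q$ is prime, every integer within $2\sqrt q$ of $q+1$ is the order of an elliptic curve over $\F_q$ \cite{De}. The even orders belong to curves with a point of order 2. Since $\K$ has infinitely many primes of degree one and the number of $\la$ is fixed, the last claim of (2) follows.

(3) Take $r=l$ and blocks $0,1,\dots,l$, with $n_0=(l-1)k$, $n_i=k$ for $i\ge1$, and $a_i=(i+1)l$. For $i\ge1$ let $C_{ii}$ lift a matrix of $\Phi_i$. Define the top block row of $C$ by
$$\sum_jC_{0j}y_j=(y_1-\pi y_2,\ y_2-\pi y_3,\ \dots,\ y_{l-1}-\pi y_l),$$
and let all other blocks be 0.

Fix $Z_{00}$, $y_0$ and $y_l$, and put $w=\ord y_0$, $w'=\ord y_l$. The top block of the equation $Zy=0$ determines $y_1,\dots,y_{l-1}$ uniquely, and it gives $y_i\equiv\pi^{l-i}y_l\pmod{\pi^w}$ for $i\ge1$. Hence $w_i=\min(w,w'+l-i)$ for $0\le i\le l$, and $y\in\pi^vR^n$ exactly when $w,w'\ge v$.

If $w\le w'$, all the $w_i$ are equal. By \eqref{H}, the other blocks of $Zy$ then vanish with probability $\prod_{i\ge1}|H_i|^{-1}$. Suppose instead that $w-w'=j>0$, and write $y_l=\pi^{w'}\hat y$. Then $w_i=w_{i-1}$ for $1\le i\le l-j$. For $i>l-j$ we have $w_i=w_{i-1}-1$ and $\hat y_i\equiv\hat y\pmod\pi$. So the probability is $\prod_{i\ge1}|H_i|^{-1}$ if $\hat y$ reduces to a common zero of $\Phi_{l-j+1},\dots,\Phi_l$, and it is 0 otherwise. In both cases the product is a power of $q$ with exponent determined by $w,w',k,l$.

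Let $X_j$ be the number of non-zero common zeros of $\Phi_{l-j+1},\dots,\Phi_l$, and put $X_0=1$. Summing over $y_0$ and $y_l$, we get
$$N_v=\sum_{j=0}^{l-v}p_{v,j}(q)X_j\qquad(0\le v\le l),$$
where the $p_{v,j}$ are Laurent polynomials over $\Z$ depending only on $k,l$. We have $N_l=1$. For $v<l$ the term $j=l-v$ comes only from $y_0=0$ and $w'=v$, so $p_{v,l-v}(q)$ is a power of $q$. Solving this triangular system expresses $X_0+X_l$ as a combination of the $N_v$ with Laurent polynomial coefficients. Proposition 6.1 now gives (3).
\end{proof}

\section{Lemma on quadratic forms on a pair of lattices}

We use the following theorem of Plahotnik \cite{Pl}; see also Richman and Walker \cite{RW} and the survey \cite{Kv}. Over a commutative local uniserial ring of length at most 5, there are only finitely many isomorphism classes of indecomposable pairs $M\subseteq M'$ of finitely generated modules. The failure of this for length 6 goes back to Birkhoff \cite{Bi}. Our passage from morphisms to forms follows the method of Quebbemann, Scharlau and Schulte \cite{QSS}.

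\begin{lemma}
Let $m\le5$, let $\PP$ be odd, and let $\pi^m\La\subseteq\Om\subseteq\La$. Consider the quadratic forms with $Q(\La)\subseteq\oo$ and $Q(\Om)\subseteq\pi^m\oo$, up to automorphisms of the pair $(\La,\Om)$ and addition of forms $Z(x,x)$ with $Z(\La,\Om)\subseteq\pi^m\oo$. The number of classes is bounded in terms of $n$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Put $R=\oo/\pi^m\oo$.

\emph{Step 1.} The number of classes of pairs $M\subseteq M'$ of $R$-modules, with $M'$ generated by $2n$ elements, is bounded in terms of $n$. For such a pair is described by two $2n\times2n$ matrices, and isomorphism of two pairs is a first order condition on these matrices. If the number were unbounded along a sequence of rings $R$, then by \L o\'s's theorem it would be infinite over an ultraproduct of these rings. But the ultraproduct is local uniserial of length $m$, and each pair is a sum of at most $2n$ indecomposable ones. This contradicts the theorem quoted above.

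\emph{Step 2.} The pairs $X=(\La,\Om)$ form a category, whose morphisms are the linear maps respecting both lattices. It has the duality $X^\#=(\La^\#,\pi^m\Om^\#)$. Call a morphism $X\to X'$ negligible if it is the sum of one that takes $\La$ into $\Om'$ and one that takes $\Om$ into $\pi^m\La'$. The negligible morphisms form an ideal, and duality interchanges the two kinds. We work modulo this ideal.

Every homomorphism $\La/\Om\to\La'/\Om'$ comes from a morphism. The morphisms of the first kind are those that induce 0. Those of the second kind induce exactly the maps that factor through the projection from $\La'/\pi^m\La'$, or equivalently through some free $R$-module. Hence $X\mapsto\La/\Om$ is a fully faithful functor from our quotient category to the category of $R$-modules modulo maps that factor through free modules.

Fix an embedding $\iota$ of $M=\La/\Om$ in $R^n$. A morphism $Z:X\to X^\#$ induces a map $f:M\to M''=\La^\#/\pi^m\Om^\#$, and so an embedding $(f,\iota):M\to M''\oplus R^n$. Suppose $Z$ and $Z'$ give isomorphic embeddings. Since $R^n$ becomes 0 in the quotient, we then have $Z'=vZu$ with $u,v$ invertible in the quotient category. By Step 1, there are boundedly many classes for this equivalence.

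\emph{Step 3.} As 2 is a unit, each $Q$ is $Z(x,x)$ for a morphism $Z:X\to X^\#$ with $Z^\#=Z$. The ring of endomorphisms of the pair $(\La,\Om)$ is semilocal, so the units of any quotient of it lift to units. It therefore suffices to bound the number of classes of symmetric $Z$ under congruence $Z\mapsto\sigma^\#Z\sigma$ in the quotient category. By Step 2 we may fix a symmetric $Z$ and consider only symmetric morphisms $vZu$. After a congruence we may take $v=1$.

With endomorphisms taken in the quotient category, the finite ring
$$\mathcal A=\{(u,v)\in\End X\times\End X^\#:\ Zu=vZ\}$$
has the involution $(u,v)^\dagger=(v^\#,u^\#)$. If $Zu$ is symmetric and $u$ is invertible, then $e=(u,u^\#)$ is a unit of $\mathcal A$ with $e^\dagger=e$. Replacing $e$ by $c^\dagger ec$, where $c=(\sigma,\tau)\in\mathcal A^\times$, replaces $Zu$ by $Z\tau^\#u\sigma=\sigma^\#(Zu)\sigma$. So it is enough to bound the number of classes of hermitian units of $\mathcal A$.

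Suppose $e$ and $e(1+x)$ are hermitian units, with $x$ in the radical. Then $ex=x^\dagger e$. The binomial series gives $c=(1+x)^{1/2}$, a polynomial in $x$ over $\Z[1/2]$, and $c^\dagger ec=e(1+x)$. So classes are determined modulo the radical. Over a finite field of odd order there are at most two non-degenerate symmetric, alternating or hermitian forms of a given kind and dimension. Thus a simple factor of the semisimple quotient that is preserved by $\dagger$ contributes at most two classes, and a pair of factors interchanged by $\dagger$ contributes one.

Finally, $X$ and $X^\#$ are each a sum of $n$ objects whose endomorphism rings are local or zero. So $\mathcal A$ has at most $2n$ non-zero orthogonal idempotents, and its semisimple quotient has at most $2n$ simple factors. Hence there are at most $4^n$ classes of hermitian units.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A.N. Andrianov, \emph{Quadratic Forms and Hecke Operators}, Grundlehren Math. Wiss. 286, Springer-Verlag, 1987.

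\bibitem{Bi} G. Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) 38 (1935), 385--401.

\bibitem{CW} S. Caulk, L.H. Walling, \emph{Hecke operators on Hilbert-Siegel modular forms}, Int. J. Number Theory 3 (2007), 391--420; arXiv:0710.4224.

\bibitem{CY} S. Cho, T. Yamauchi, \emph{A reformulation of the Siegel series and intersection numbers}, arXiv:1805.01666.

\bibitem{De} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. 14 (1941), 197--272.

\bibitem{FW} D. Fretwell, L.H. Walling, \emph{Hecke operators on Hilbert-Siegel theta series}, arXiv:1909.01852.

\bibitem{HW} J.L. Hafner, L.H. Walling, \emph{Explicit action of Hecke operators on Siegel modular forms}, J. Number Theory 93 (2002), 34--57.

\bibitem{IK} T. Ikeda, H. Katsurada, \emph{An explicit formula for the Siegel series of a quadratic form over a non-archimedean local field}, arXiv:1602.06617.

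\bibitem{Kv} S. Kvamme, \emph{An introduction to monomorphism categories}, arXiv:2407.17147.

\bibitem{Ma} H. Maass, \emph{Die Primzahlen in der Theorie der Siegelschen Modulfunktionen}, Math. Ann. 124 (1951), 87--122.

\bibitem{Pl} V.V. Plahotnik, \emph{Representations of partially ordered sets over commutative rings}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 527--543.

\bibitem{QSS} H.-G. Quebbemann, W. Scharlau, M. Schulte, \emph{Quadratic and hermitian forms in additive and abelian categories}, J. Algebra 59 (1979), 264--289.

\bibitem{RW} F. Richman, E.A. Walker, \emph{Subgroups of $p^5$-bounded groups}, in: Abelian Groups and Modules, Birkh\"auser, 1999, 55--73.

\bibitem{Sh} G. Shimura, \emph{Zeta functions and Eisenstein series on metaplectic groups}, Invent. Math. 121 (1995), 21--60.

\bibitem{Wa} L.H. Walling, \emph{A formula for the action of Hecke operators on half-integral weight Siegel modular forms and applications}, J. Number Theory 133 (2013), 1608--1644.

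\bibitem{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\end{thebibliography}

\end{document}
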